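\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bs}{\backslash}
\newcommand{\Res}{\mathrm{Res}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Poisson summation via constant terms]{The refined Poisson summation formula of Getz and Liu via constant terms}
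\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Kazhdan \cite{BK} found a Poisson summation formula on the spaces $[P,P]\backslash G$ for a restricted class of test functions. For the Siegel parabolic subgroup of $\mathrm{Sp}_{2n}$, Getz and Liu \cite{GL} removed the restriction and computed the boundary terms. Their proof rests on a bound for Eisenstein series in vertical strips, deduced from Langlands' meromorphic continuation and M\"uller's theorem on finiteness of order. We give a simpler proof, by comparing the constant terms of two absolutely convergent series. The continuation, functional equation and decay of the Eisenstein series all follow from this comparison. Ikeda's list of poles is needed only to index the boundary terms.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a number field $F$ with adele ring $\A$. For a Schwartz function $\Phi$ on $\A^2$, Poisson summation can be written as
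$$
\sum_{\gamma\in F^2-\{0\}}\Phi(\gamma)+\Phi(0)=\sum_{\gamma\in F^2-\{0\}}\widehat{\Phi}(\gamma)+\widehat{\Phi}(0)\,.
$$
The Mellin transforms of the two sums under scaling are Eisenstein series on $\SL_2$, and up to a constant the terms at the origin are residues of these series. Braverman and Kazhdan \cite{BK} showed that the punctured plane can be replaced by $[P,P]\bs G$ for a parabolic subgroup $P$ of a split group $G$, under hypotheses that make the residues vanish. Getz and Liu \cite{GL} then proved a formula including the residues, for the Siegel parabolic subgroup of the symplectic group. This paper gives a new proof of their theorem.

\subsection{The summation formula}

Let $G:=\Sp_{2n}$ be defined by $\left(\begin{smallmatrix}&I_n\\-I_n&\end{smallmatrix}\right)$, let $P=MN$ be its subgroup of block upper triangular matrices, and put
$$
\omega\left(\begin{smallmatrix}A&*\\&A^{-t}\end{smallmatrix}\right):=\det A\,,\qquad X:=[P,P]\bs G\,,\qquad \rho:=\tfrac{n+1}{2}\,.
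$$
Then $[P,P]=\ker\omega$ and $\delta_P^{1/2}=|\omega|^\rho$. The group $\GG_m$ acts on $X$ by $a\cdot x:=m^{-1}x$, where $m\in M$ is any element with $\omega(m)=a$.

Let $K\leq G(\A)$ be a maximal compact subgroup whose finite part is conjugate to $G(\widehat{\OO})$, and let $\psi$ be a nontrivial character of $F\bs\A$. Attached to these are a Schwartz space $\Sch(X(\A),K)$ and a Fourier transform $\FF$ on it; both are constructed below. Let $[\GG_m]$ be the quotient of $F^\times\bs\A^\times$ by the diagonal $\RR_{>0}\leq F_\infty^\times$. For $\chi\in\widehat{[\GG_m]}$ write $\chi_s:=\chi|\cdot|^s$, and for $\Re(s)$ large set
\begin{equation}\label{Mellin}
\Phi_{\chi_s}(g):=\int_{\A^\times}\Phi(a\cdot g)\chi_{s+\rho}(a)\,d^\times a\,.
\end{equation}
For a function $h$ on $P(F)\bs G(\A)$, such as $\Phi_{\chi_s}$, write
$$
E(g,h):=\sum_{\gamma\in P(F)\bs G(F)}h(\gamma g)\,.
$$
Let $\Sigma_1$ be the set of positive numbers in $\rho-\ZZ_{\geq0}$. For $\chi$ of order $2$ let $\Sigma_\chi$ be the set of positive numbers in $\rho-1-\ZZ_{\geq0}$. With $\kappa_F:=\Res_{s=1}\zeta_F(s)$, the boundary term is
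$$
\mathcal{B}(\Phi):=\frac{1}{\kappa_F}\sum_{\substack{\chi\in\widehat{[\GG_m]}\\ \chi^2=1}}\ \sum_{s_0\in\Sigma_\chi}\Res_{s=s_0}E(I_{2n},\Phi_{\chi_s})\,.
$$

\begin{thm}[{\cite[Theorem 1.1]{GL}}]\label{thm:intro}
Every $\Phi\in\Sch(X(\A),K)$ satisfies
$$
\sum_{\gamma\in X(F)}\Phi(\gamma)+\mathcal{B}(\FF(\Phi))=\sum_{\gamma\in X(F)}\FF(\Phi)(\gamma)+\mathcal{B}(\Phi)\,.
$$
The sums over $X(F)$ converge absolutely, and the sums defining the boundary terms have finitely many nonzero terms.
\end{thm}

\subsection{Motivation and earlier work}

Following Braverman and Kazhdan, one proves Theorem \ref{thm:intro} by writing the first sum as a contour integral of Eisenstein series and moving the contour. The difficulty is to justify the move. Getz and Liu do this in \cite[Theorem 6.3]{GL}. They start from Langlands' continuation and functional equation \cite{La}, invoke M\"uller's theorem that Eisenstein series are quotients of functions of finite order \cite{Mu}, and apply the Phragm\'en--Lindel\"of principle as in \cite{GeLa}. In order to sum over $\chi$ they make their bounds uniform in the analytic conductor. The extensions to other groups and to larger Schwartz spaces in \cite{CG,Hs} also start from Langlands' continuation. That theorem now has a soft proof, but its authors point out that they do not know how to obtain finiteness of order by their method \cite[\S1]{BL}.

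We show that none of this is needed to move the contour. We use no result proved in \cite{GL}, and we quote only the following:
\begin{enumerate}
\item Tate's thesis \cite{Ta}, and the polynomial growth of Hecke $L$-functions in vertical strips \cite[Chapter 5]{IK};
\item two facts from reduction theory, stated in \S\ref{sec:prelim};
\item standard properties of intertwining operators on principal series, and the local lemma of Ikeda on which the definition of $\FF$ depends. These are stated in \S\ref{sec:inter} and \eqref{cocycle}.
\end{enumerate}
They give the formula with the residues summed over all poles (Theorem \ref{thm:main}). The sets $\Sigma_\chi$ come from Ikeda's list of the possible poles. As in \cite{GL} we quote this list, whose proof uses Langlands' theory, but we need it only in the last paragraph of the paper.

Several of the ideas below are not new. Proposition \ref{prop:unique} is a case of Langlands' principle that a function is determined by its cuspidal components (\cite[Lemma 3.7]{La}, \cite[I.3.4]{MW}), and our proof of it follows his. The poles of Siegel Eisenstein series are studied through constant terms in \cite{GPSR,KR,Ik}, and a uniqueness principle is combined with Fredholm theory to continue Eisenstein series in \cite{BL}. The local definitions and the construction of $\FF$ by Mellin inversion are those of \cite{GL}. What we add is the application of the uniqueness principle to contour integrals of convergent Eisenstein series, which yields the continuation and the bounds at once.

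\subsection{Sketch of the proof}

Fix $\chi$ and put $f_s:=\Phi_{\chi_s}$ and $\tilde f_s:=\FF(\Phi)_{\bar\chi_s}$. The constant term of $E(g,f_s)$ along the Borel subgroup is an explicit expression in Hecke $L$-functions. After multiplication by a polynomial $\Pi$ it is entire and rapidly decreasing, and it equals the constant term of $E(g,\tilde f_{-s})$. By Cauchy's theorem, for $t>0$ and $\sigma$ large the two functions
$$
\int_{\Re(s)=\sigma}\Pi(s)E(g,f_s)t^{-s}ds\qquad\text{and}\qquad\int_{\Re(s)=-\sigma}\Pi(s)E(g,\tilde f_{-s})t^{-s}ds
$$
have the same constant term. Both involve only convergent series, and an unfolding argument shows that they are equal. Their common value is then $O(\min(t^\sigma,t^{-\sigma}))$ for all large $\sigma$. As in Riemann's treatment of $\zeta(s)$, its Mellin transform is the entire, rapidly decreasing continuation of $\Pi(s)E(g,f_s)$.

No uniformity in $\chi$ is required. Moving the contour for each $\chi$ separately computes the Fourier coefficients of a continuous function on the compact group $[\GG_m]$, and almost all of them are zero.

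\subsection{Outline of the paper}

The uniqueness principle is proved in \S\ref{sec:prelim}. In \S\ref{sec:inter} and \S\ref{sec:Schwartz} we recall the local definitions and construct $\FF$. The argument just sketched is carried out in \S\ref{sec:control}, and Theorem \ref{thm:intro} is deduced in \S\ref{sec:global}.

\subsection{Notation and measures}\label{ssec:notation}

Characters are unitary. A meromorphic function on $\CC$ is \textbf{rapidly decreasing} if for every $j$ it is $O(|s|^{-j})$ as $|\Im(s)|\to\infty$, uniformly in each vertical strip of finite width.

We give $F_v^\times$ the measure $d^\times a=\zeta_v(1)da/|a|$, where $da$ and $\zeta_v$ are Tate's additive measure and local zeta function, and $\zeta_F=\prod_v\zeta_v$. Identify $[\GG_m]$ with the group of idele classes of norm $1$, and write $a\in F^\times\bs\A^\times$ as $(y,t)\in[\GG_m]\times\RR_{>0}$ with $t=|a|$. Then $d^\times a=dy\,dt/t$, where $dy$ has total mass $\kappa_F$ \cite{Ta}.

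Let $T$ be the diagonal torus, and let $B=TU\leq P$ be the Borel subgroup in which the block $A$ is upper triangular. Let $U^-$ be opposite to $U$. Root subgroups carry the measures that are self-dual for $\psi$, so unipotent adelic quotients have volume $1$.

From now on $K=\prod_vK_v$ is standard: $K_v=G(\OO_v)$ for finite $v$, and $K_v=G(F_v)\cap\mathrm{U}(2n)$ for infinite $v$. Every subgroup allowed in Theorem \ref{thm:intro} is of the form $gKg^{-1}$ with $g\in G(\A)$. All of the definitions commute with right translation, so the Schwartz functions for $gKg^{-1}$ are the functions $x\mapsto\Phi(xg)$ with $\Phi\in\Sch(X(\A),K)$. We will prove the formula for all of these translates.

\section{Preliminaries on series attached to $X$}\label{sec:prelim}

Since $[P,P]=\SL_n\ltimes N$ has trivial first cohomology, the points of $X$ over $F$, $F_v$ and $\A$ are the quotients of the corresponding points of $G$ by those of $[P,P]$. In particular $F^\times$ acts freely on $X(F)$ with quotient $P(F)\bs G(F)$. Define $H(pk):=|\omega(p)|$ for $p\in P(\A)$ and $k\in K$, and similarly at each place. Thus $H(a\cdot x)=|a|^{-1}H(x)$. For a unipotent subgroup $V$ put
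$$
\phi_V(g):=\int_{V(F)\bs V(\A)}\phi(ug)\,du\,.
$$
We use two facts from reduction theory.
\begin{enumerate}
\item[(R1)] For all sufficiently large real $\tau$, the series $E(g,H^\tau)$ converges locally uniformly to a function of moderate growth (\cite{Go}, \cite[II.1.5]{MW}).
\item[(R2)] Let $G'$ be a connected semisimple group over $F$. A smooth cuspidal function of uniform moderate growth on $G'(F)\bs G'(\A)$ decays rapidly on Siegel sets. Hence it is integrable against every function of moderate growth \cite[I.2.10--I.2.12]{MW}.
\end{enumerate}

\begin{prop}\label{prop:unique}
Let $h$ be a continuous function on $P(F)[P,P](\A)\bs G(\A)$ with $|h|\ll H^\tau$ for some $\tau$ as in \textup{(R1)}, and let $\phi:=E(\cdot,h)$. If $\phi_U=0$, then $\phi=0$.
\end{prop}

\begin{proof}
We have $H(gg')\asymp H(g)$ for $g'$ in a compact set. Hence the hypotheses are preserved by right translation and by right convolution with $C_c^\infty(G(\A))$. Using an approximate identity, we may assume that $\phi$ is smooth and of uniform moderate growth.

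Suppose that $\phi\neq0$. Among the parabolic subgroups $B\leq Q\leq G$ whose unipotent radical $V$ satisfies $\phi_V\neq0$, choose a minimal one. After a right translation, $\phi_V(1)\neq0$. Let $G'$ be the derived group of the standard Levi subgroup of $Q$, and let $\varphi$ be the restriction of $\phi_V$ to $G'(\A)$. By hypothesis $Q\neq B$, so the split semisimple group $G'$ is nontrivial. By minimality $\varphi$ is cuspidal, so (R2) applies to it. It is also orthogonal to the constants. Indeed, the projection of $1$ to the cuspidal subspace of $L^2(G'(F)\bs G'(\A))$ is $G'(\A)$-invariant, hence a cuspidal constant, hence zero. We obtain a contradiction by showing that $\varphi$ is orthogonal to itself.

Since $U\leq G'V$, the Bruhat decomposition shows that the orbits of $(G'V)(F)$ on $P(F)\bs G(F)$ are represented by certain Weyl elements $w^{-1}$. The stabilizer of $Pw^{-1}$ in $G'V$ is $P_wV_w$, where $V_w:=V\cap wPw^{-1}$, and $P_w:=G'\cap wPw^{-1}$ is a parabolic subgroup of $G'$. Grouping the terms of $\phi$ by orbits gives
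$$
\varphi(l)=\sum_w\sum_{\delta\in P_w(F)\bs G'(F)}h_w(\delta l)\,,\qquad h_w(l):=\int_{V_w(\A)\bs V(\A)}h(w^{-1}ul)\,du\,.
$$
Here we have used that $w^{-1}V_ww\leq\ker\omega=[P,P]$. Therefore
\begin{equation}\label{unfold}
\int_{G'(F)\bs G'(\A)}|\varphi(l)|^2dl=\sum_w\int_{P_w(F)\bs G'(\A)}h_w(l)\bar{\varphi(l)}\,dl\,.
\end{equation}
By (R1) and (R2), all of this converges when $h$ and $\bar\varphi$ are replaced by their absolute values.

Fix $w$. Let $R$ be the unipotent radical of $P_w$ if $P_w\neq G'$, and let $R:=G'$ otherwise. In both cases $R$ is normal in $P_w$, and
$$
\int_{R(F)\bs R(\A)}\varphi(rl)\,dr=0\qquad\text{for all }l\in G'(\A)\,.
$$
In both cases $R$ also has no nontrivial algebraic character. Hence $w^{-1}Rw\leq\ker\omega$, and conjugation by $R(\A)$ preserves the Haar measures of $V(\A)$ and $V_w(\A)$. It follows that $h_w$ is left $R(\A)$-invariant. Integrating first over $R(F)\bs R(\A)$, we see that each term on the right of \eqref{unfold} is zero.
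\end{proof}

\section{Intertwining operators and excellent sections}\label{sec:inter}

In this section and the next we work at one place and omit it from the notation, so $F$ is a local field. If $F$ is non-Archimedean, $\varpi$ is a uniformizer and $q:=|\varpi|^{-1}$.

Let $\chi$ be a character of $F^\times$. A \textbf{section of $I(\chi_s)$} is a right $K$-finite function $f_s(g)$, meromorphic in $s$, such that $f_s(pg)=\chi_{s+\rho}(\omega(p))f_s(g)$ for $p\in P(F)$ and $g\in G(F)$. Put $\|f_s\|:=\max_{k\in K}|f_s(k)|$, so that
\begin{equation}\label{trivial}
|f_s(g)|\leq\|f_s\|\,H(g)^{\rho+\Re(s)}\,.
\end{equation}
The functions $f_s|_K$ lie in a fixed finite-dimensional space. Thus $f_s(g)$ is rapidly decreasing for every $g$ if and only if $\|f_s\|$ is, and we then say that $f_s$ is rapidly decreasing. The same remarks apply over $\A$.

The space $I(\chi_s)$ lies in the principal series induced from the quasi-character
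$$
\xi_s(\mathrm{diag}(t_1,\dots,t_n,t_1^{-1},\dots,t_n^{-1})):=\prod_{i=1}^n\chi_{s+i-\rho}(t_i)
$$
of $B(F)$. Let $\Omega$ be the set of Weyl elements that keep the positive roots of $M$ positive, with representatives in $G(\ZZ)$. Its longest element is $w_0=\left(\begin{smallmatrix}&-J'\\J'&\end{smallmatrix}\right)$, where $J'$ is the antidiagonal matrix of ones. For $w\in\Omega$ put
$$
M_wf_s(g):=\int_{(U\cap wU^-w^{-1})(F)}f_s(w^{-1}ug)\,du\,.
$$
This converges for $\Re(s)$ large and continues meromorphically. The operator $M_w$ is a composite of rank one operators, one for each root $\alpha>0$ with $w\alpha<0$, and the factor for $\alpha$ has parameter $\xi_s\circ\alpha^\vee$ \cite[Chapter 4]{Sh}. These $\alpha$ are roots of $N$, so
\begin{equation}\label{param}
\xi_s\circ\alpha^\vee=\chi_{s+c}\quad\text{or}\quad(\chi^2)_{2s+c}\qquad\text{with }c\in\RR\,.
\end{equation}

We recall the normalizing factors of \cite{GPSR} and \cite[\S1.2]{Ik}. Put
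\begin{align*}
d(s,\chi)&:=L(s+\rho,\chi)\prod_{r=1}^{\lfloor n/2\rfloor}L(2s+n+1-2r,\chi^2)\,,\\
a_w(s,\chi)&:=d(s,\chi)\prod_{\alpha>0,\ w\alpha<0}\frac{L(0,\xi_s\circ\alpha^\vee)}{L(1,\xi_s\circ\alpha^\vee)}\,.
\end{align*}
As computed in those references, all denominators cancel, leaving
\begin{equation}\label{aw}
a_w(s,\chi)=L(s+c_0,\chi)\prod_{r=1}^{\lfloor n/2\rfloor}L(2s+c_r,\chi^2)
\end{equation}
with real numbers $c_r$ that depend only on $w$. For $w=w_0$ they are $c_0=1-\rho$ and $c_r=2r-n$. If $F$ is non-Archimedean and $\chi$ and $\psi$ are unramified, the Gindikin--Karpelevich formula says that
\begin{equation}\label{GK}
f_s|_K=d(s,\chi)\quad\text{implies}\quad M_wf_s|_K=a_w(s,\chi)\,.
\end{equation}
The normalized operator is $M_{w_0}^*:=\gamma_P(s,\chi,\psi)M_{w_0}$, where
$$
\gamma_P(s,\chi,\psi):=\gamma(s+1-\rho,\chi,\psi)\prod_{r=1}^{\lfloor n/2\rfloor}\gamma(2s+2r-n,\chi^2,\psi)
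$$
is a product of Tate's $\gamma$-factors. It equals $d(-s,\bar\chi)/a_{w_0}(s,\chi)$ times a product of $\varepsilon$-factors.

\begin{defn}
A section $f_s$ is \textbf{good} if, for all $w\in\Omega$ and $g\in G(F)$, the quotient $M_wf_s(g)/a_w(s,\chi)$ is entire when $F$ is Archimedean, and lies in $\CC[q^s,q^{-s}]$ otherwise. A good section is \textbf{excellent} if $F$ is non-Archimedean, or if $F$ is Archimedean and both $f_s$ and $M_{w_0}f_s$ are rapidly decreasing.
\end{defn}

In \cite{GL} the last condition is phrased as follows: for $w\in\{1,w_0\}$, the function $M_wf_s(g)$ is bounded on each vertical strip after multiplication by any polynomial that cancels the poles of $a_w$ there. This is equivalent, because an Archimedean $a_w$ has finitely many poles in a strip.

The next lemma reflects the classical fact that intertwining operators act on $K$-types by quotients of $\Gamma$-functions (see \cite{Wa}).

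\begin{lem}\label{lem:arch}
If $F$ is Archimedean and $f_s$ is rapidly decreasing, then so is $M_wf_s$ for every $w\in\Omega$.
\end{lem}

\begin{proof}
Let $\mathcal{V}$ be the finite-dimensional space of functions on $K$ spanned by the matrix coefficients of the $K$-types of $f_s$. The rank one factors of $M_w$ commute with $K$, so at each stage we apply one of them to a function $\varphi$ with $\varphi|_K\in\mathcal{V}$. It suffices to show that each factor is bounded on such functions as $|\Im(s)|\to\infty$ in a vertical strip.

Let $\iota:\SL_2\to G$ be attached to the relevant simple root. Up to a constant, the factor sends $\varphi$ to the function whose value at $k\in K$ is
$$
\int_F\varphi\left(\iota\left(\begin{smallmatrix}0&-1\\1&x\end{smallmatrix}\right)k\right)dx=\int_F(1+x\bar x)^{-z}\varphi(\iota(k_x)k)\,dx\,.
$$
Here $k_x:=(1+x\bar x)^{-1/2}\left(\begin{smallmatrix}\bar x&-1\\1&x\end{smallmatrix}\right)$, and by \eqref{param} $z$ is an affine function of $s$ with positive slope. Left translation by $\iota(k_x)$ on $\mathcal{V}$ is a polynomial in the entries of $k_x$. So the operator is a finite linear combination, with constant coefficients in $\mathrm{End}(\mathcal{V})$, of integrals
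$$
\int_Fx^i\bar x^{j}(1+x\bar x)^{-z-l/2}dx\qquad(i,j,l\in\ZZ_{\geq0})\,.
$$
In polar coordinates each is a beta integral. It is a constant multiple of $\Gamma(z+\frac l2-e)/\Gamma(z+\frac l2)$, where $e=\frac12(i+j+[F:\RR])>0$. Stirling's formula gives the bound.
\end{proof}

\begin{lem}\label{lem:exc}
If $f_s$ is an excellent section of $I(\chi_s)$, then $\tilde f_s:=M_{w_0}^*f_{-s}$ is an excellent section of $I(\bar\chi_s)$.
\end{lem}

\begin{proof}
The same statement for good sections is Ikeda's \cite[Lemma 1.2]{Ik}. If $F$ is Archimedean, Stirling's formula shows that $\gamma_P$ grows at most polynomially in vertical strips. Hence $\tilde f_s$ is rapidly decreasing, and so is $M_{w_0}\tilde f_s$ by Lemma \ref{lem:arch}.
\end{proof}

\section{The Schwartz space and its Fourier transform}\label{sec:Schwartz}

For $\Phi\in C^\infty(X(F))$ define $\Phi_{\chi_s}$ as in \eqref{Mellin}, integrating over $F^\times$. If $F$ is Archimedean, let $\mathcal{D}$ be the algebra of differential operators generated by the Lie algebra of $F^\times$ acting on $X(F)$. Otherwise let $\mathcal{D}:=\CC$.

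\begin{defn}
The \textbf{Schwartz space} $\Sch(X(F),K)$ is the space of right $K$-finite $\Phi\in C^\infty(X(F))$ with the following property. For every $D\in\mathcal{D}$ and every character $\chi$, the integrals $(D\Phi)_{\chi_s}(g)$ converge absolutely for $\Re(s)$ large and continue to an excellent section.
\end{defn}

Suppose that we are given an excellent section $f^\chi_s$ of $I(\chi_s)$ for each $\chi$. Call this family \textbf{admissible} if $f^\chi_s$ depends only on the quasi-character $\chi_s$, and only finitely many $K$-types occur in the whole family.

\begin{lem}\label{lem:Mellin}
The map $\Phi\mapsto(\Phi_{\chi_s})$ is a bijection from $\Sch(X(F),K)$ onto the set of admissible families. Moreover $|\Phi|\ll_{\Phi,\sigma}H^{\rho+\sigma}$ for every $\sigma\geq0$.
\end{lem}

\begin{proof}
The map is injective because the Fourier transform on $L^1(F^\times)$ is. Given an admissible family and $\sigma\geq0$, put
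$$
\Phi(x):=\int_{\widehat{F^\times}}f^\chi_\sigma(x)\,d\chi\,,
$$
where $d\chi$ is dual to $d^\times a$. If $f^\chi_s\neq0$, then $\chi\circ\omega$ occurs in the restriction to $M(F)\cap K$ of one of the finitely many $K$-types. So only finitely many components of $\widehat{F^\times}$ contribute. Each contributes the integral of one section over the line $\Re(s)=\sigma$, or over one period of it if $F$ is non-Archimedean.

Good sections are holomorphic for $\Re(s)\geq0$, since $a_1=d$ is. By Cauchy's theorem and rapid decrease (or periodicity), $\Phi$ is independent of $\sigma$. Now \eqref{trivial} gives $|\Phi|\ll_\sigma H^{\rho+\sigma}$ for all $\sigma\geq0$. These bounds make $\Phi_{\chi_s}$ absolutely convergent for $\Re(s)>0$, and $\Phi_{\chi_s}=f_s^\chi$ by Fourier inversion.

The function $\Phi$ is right $K$-finite. If $F$ is Archimedean, rapid decrease allows us to differentiate $\Phi(pk)$ in $(p,k)\in P(F)\times K$ under the integral sign, so $\Phi$ is smooth. Applying $D\in\mathcal{D}$ multiplies each section by a polynomial in $s$, which produces another admissible family. Hence $\Phi\in\Sch(X(F),K)$.
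\end{proof}

By Lemmas \ref{lem:exc} and \ref{lem:Mellin}, for each $\Phi\in\Sch(X(F),K)$ there is a unique $\FF(\Phi)\in\Sch(X(F),K)$ such that
\begin{equation}\label{FT}
\FF(\Phi)_{\bar\chi_{-s}}=M_{w_0}^*\Phi_{\chi_s}\qquad\text{for all }\chi\,.
\end{equation}
This is the \textbf{Fourier transform} of \cite{GL}.

Finally, assume that $F$ is non-Archimedean, that $\OO^\times$ has volume $1$, and that $\psi$ is unramified. Write $d(s,1)=\sum_{j\in\ZZ}\beta_jq^{-js}$, so that $\beta_j\geq0$, $\beta_0=1$, and $\beta_j=0$ for $j<0$. The \textbf{basic function} is given by $b(\varpi^j\cdot k):=q^{j\rho}\beta_j$ for $k\in K$. It is nonnegative, and $b_{\chi_s}|_K$ equals $d(s,\chi)$ if $\chi$ is unramified and $0$ otherwise. By \eqref{GK} we have $b\in\Sch(X(F),K)$. Since unramified $\varepsilon$-factors are $1$, \eqref{GK} also gives $\FF(b)=b$.

\section{Analytic control of Eisenstein series}\label{sec:control}

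Let $F$ be a number field again. The space $\Sch(X(\A),K)$ is the restricted tensor product of the local Schwartz spaces with respect to the $b_v$, and $\FF$ is the tensor product of the local transforms. By linearity we may assume in all proofs that $\Phi=\otimes_v\Phi_v$.

Fix $\Phi\in\Sch(X(\A),K)$ and $\chi\in\widehat{[\GG_m]}$, and put
$$
f_s:=\Phi_{\chi_s}\,,\qquad\tilde f_s:=\FF(\Phi)_{\bar\chi_s}\,.
$$
For $\Re(s)$ large these are absolutely convergent products of local sections $f_{v,s}$ and $\tilde f_{v,s}$. Their Eisenstein series converge absolutely there, by \eqref{trivial} and (R1).

By \eqref{aw}, $a_w(s,\chi):=\prod_va_w(s,\chi_v)$ is a product of completed Hecke $L$-functions. So we may fix a nonzero polynomial $\Pi$ such that $\Pi(s)a_w(s,\chi)$ is entire for all $w\in\Omega$. If $\chi^2\neq1$ these $L$-functions are entire, and we take $\Pi=1$.

\begin{thm}\label{thm:Eis}
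For every $g\in G(\A)$, the function $\Pi(s)E(g,f_s)$ extends to a rapidly decreasing entire function, and $E(g,f_s)=E(g,\tilde f_{-s})$.
\end{thm}

We first prove the same assertion for the constant term $E_U$.

\begin{lem}\label{lem:CT}
For every $g\in G(\A)$, the functions $\Pi(s)f_s(g)$ and $\Pi(s)E_U(g,f_s)$ extend to rapidly decreasing entire functions, and $E_U(g,f_s)=E_U(g,\tilde f_{-s})$.
\end{lem}

\begin{proof}
Let $M_w$ now denote the adelic intertwining integral. For $\Re(s)$ large, the decomposition $G(F)=\coprod_{w\in\Omega}P(F)w^{-1}U(F)$ gives
\begin{equation}\label{CT}
E_U(g,f_s)=\sum_{w\in\Omega}M_wf_s(g)\,,\qquad M_wf_s(g)=a_w(s,\chi)\prod_v\frac{M_wf_{v,s}(g_v)}{a_w(s,\chi_v)}\,.
\end{equation}
The factors of the product are entire, and almost all of them are $1$ by \eqref{GK}. Hence $\Pi(s)M_wf_s(g)$ is entire. The factors at finite places are Laurent polynomials in $q_v^{-s}$, so they are bounded in vertical strips. The remaining part of $M_wf_s(g)$ is $\prod_{v\mid\infty}M_wf_{v,s}(g_v)$ times the finite part of $a_w(s,\chi)$. The former is rapidly decreasing by Lemma \ref{lem:arch}. The latter is a product of Hecke $L$-functions, so it grows at most polynomially in vertical strips. This proves the first assertion, since $f_s=M_1f_s$.

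Let $S$ be a finite set of places, containing the infinite ones, outside of which $\Phi_v=b_v$, $g_v\in K_v$, and $F_v$, $\chi_v$ and $\psi_v$ are unramified. The functional equation of Hecke $L$-functions reads
$$
a_{w_0}^S(s,\chi)=d^S(-s,\bar\chi)\prod_{v\in S}\gamma_P(s,\chi_v,\psi_v)\,,
$$
where the superscript indicates that the factors in $S$ are omitted. With \eqref{FT} this gives
$$
M_{w_0}f_s(g)=a^S_{w_0}(s,\chi)\prod_{v\in S}M_{w_0}f_{v,s}(g_v)=d^S(-s,\bar\chi)\prod_{v\in S}\tilde f_{v,-s}(g_v)=\tilde f_{-s}(g)\,.
$$

The global operators on principal series induced from $B$ satisfy
\begin{equation}\label{cocycle}
M_wM_{w'}=M_{ww'}
\end{equation}
as meromorphic functions of the inducing quasi-character \cite[IV.1.10]{MW}. For principal series this needs no Eisenstein series of higher rank. By the factorization into rank one operators it reduces to $\SL_2$, where it is a consequence of Tate's thesis (see \cite[\S4]{GJ}).

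The element $w_0$ permutes the positive roots of $M$, so $\Omega w_0=\Omega$, and $w_0$ carries $\xi_s$ to the analogous quasi-character for $(\bar\chi,-s)$. Thus by \eqref{param} every rank one factor in $M_wM_{w_0}f_s$ and $M_{ww_0}f_s$, for $w\in\Omega$, is regular for $s$ outside a discrete set. We may therefore apply \eqref{cocycle} to $f_s$ and obtain
\[
E_U(g,\tilde f_{-s})=\sum_{w\in\Omega}M_wM_{w_0}f_s(g)=\sum_{w\in\Omega}M_{ww_0}f_s(g)=E_U(g,f_s)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Eis}]
Write $\int_{(\sigma)}$ for $\frac{1}{2\pi i}$ times the integral upward along $\Re(s)=\sigma$. For $t>0$ and $\sigma$ large put
$$
h(g):=\int_{(\sigma)}\Pi(s)f_s(g)t^{-s}ds-\int_{(-\sigma)}\Pi(s)\tilde f_{-s}(g)t^{-s}ds\,.
$$
By Lemma \ref{lem:CT}, applied to $(\Phi,\chi)$ and to $(\FF(\Phi),\bar\chi)$, both $\|f_s\|$ and $\|\tilde f_s\|$ are rapidly decreasing. So $h$ is a continuous function on $P(F)[P,P](\A)\bs G(\A)$, and $|h|\ll H^{\rho+\sigma}$ by \eqref{trivial}. By (R1) we may form $E(\cdot,h)$ and its constant term under the integral signs. Lemma \ref{lem:CT} and Cauchy's theorem give
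$$
E_U(g,h)=\left(\int_{(\sigma)}-\int_{(-\sigma)}\right)\Pi(s)E_U(g,f_s)t^{-s}ds=0\,.
$$
Hence $E(g,h)=0$ by Proposition \ref{prop:unique}. In other words, for each fixed $g$,
\begin{equation}\label{key}
\vartheta(t):=\int_{(\sigma)}\Pi(s)E(g,f_s)t^{-s}ds=\int_{(-\sigma)}\Pi(s)E(g,\tilde f_{-s})t^{-s}ds\,.
\end{equation}

By \eqref{trivial} and (R1), each Eisenstein series here is holomorphic and rapidly decreasing far enough into its half plane of convergence. Thus $\vartheta$ does not depend on the large number $\sigma$, and the two expressions in \eqref{key} give
$$
\left|(t\tfrac{d}{dt})^j\vartheta(t)\right|\ll_{j,\sigma}\min(t^{-\sigma},t^{\sigma})
$$
for all $j\geq0$ and all large $\sigma$. Consequently $\int_0^\infty\vartheta(t)t^s\frac{dt}{t}$ is entire, and integration by parts shows that it is rapidly decreasing. By Mellin inversion in \eqref{key}, it equals $\Pi(s)E(g,f_s)$ when $\Re(s)$ is large, and $\Pi(s)E(g,\tilde f_{-s})$ when $-\Re(s)$ is large.
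\end{proof}

\section{The global summation formula}\label{sec:global}

\begin{thm}\label{thm:main}
For all $\Phi\in\Sch(X(\A),K)$ and $g\in G(\A)$,
$$
\sum_{\gamma\in X(F)}\Phi(\gamma g)-\sum_{\gamma\in X(F)}\FF(\Phi)(\gamma g)=\frac{1}{\kappa_F}\sum_{\substack{\chi\in\widehat{[\GG_m]}\\ \chi^2=1}}\ \sum_{s_0\in\CC}\Res_{s=s_0}E(g,\Phi_{\chi_s})\,.
$$
The sums on the left converge absolutely, and only finitely many terms on the right are nonzero.
\end{thm}

Fix $g$, and for $a\in F^\times\bs\A^\times$ put
$$
\theta_\Phi(a):=|a|^\rho\sum_{\gamma\in X(F)}\Phi(a\cdot\gamma g)\,.
$$

\begin{lem}\label{lem:conv}
The series $\theta_\Phi$ converges absolutely and locally uniformly. For $\Re(s)$ large,
$$
\int_{F^\times\bs\A^\times}\theta_\Phi(a)\chi_s(a)\,d^\times a=E(g,\Phi_{\chi_s})\,,
$$
and the integral converges absolutely.
\end{lem}

\begin{proof}
Let $S$ be a finite set of places with $\Phi_v=b_v$ for $v\notin S$, and let $\sigma:=\Re(s)$. By Lemma \ref{lem:Mellin},
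$$
|\Phi|\ll\Phi^+:=\prod_{v\in S}\min(H_v^\rho,H_v^{\rho+2\sigma})\prod_{v\notin S}b_v\,.
$$
The function $\Phi^+$ is nonnegative and right $K$-invariant. Its local Mellin transforms at $|\cdot|^\sigma$ converge, and so does $\prod_{v\notin S}d(\sigma,1_v)$. Hence $\Phi^+_{1_\sigma}=cH^{\rho+\sigma}$ with $c<\infty$, and by (R1)
\begin{equation}\label{major}
\int_{F^\times\bs\A^\times}\sum_{\gamma\in X(F)}\Phi^+(a\cdot\gamma g)|a|^{\rho+\sigma}d^\times a=cE(g,H^{\rho+\sigma})<\infty\,.
\end{equation}
The second assertion now follows by unfolding.

Let $C$ be a compact neighborhood of $1$ in $F_\infty^\times\widehat{\OO}^\times$. Then $\Phi^+(a\cdot x)\asymp\Phi^+(x)$ uniformly for $a\in C$ and $x\in X(\A)$. So for each $a_0\in\A^\times$ we have, uniformly in $\gamma$,
$$
\sup_{a\in a_0C}|\Phi(a\cdot\gamma g)|\ll\int_{a_0C}\Phi^+(a\cdot\gamma g)\,d^\times a\,.
$$
The right side is summable over $\gamma$ by \eqref{major}, which proves the first assertion.
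\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:conv}, the function $t\mapsto\int_{[\GG_m]}\theta_\Phi(y,t)\chi(y)dy$ is continuous and has Mellin transform $E(g,\Phi_{\chi_s})$. This transform is integrable on $\Re(s)=\sigma$ for $\sigma$ large, so Mellin inversion at $t=1$ gives
$$
\int_{[\GG_m]}\theta_\Phi(y)\chi(y)\,dy=\int_{(\sigma)}E(g,\Phi_{\chi_s})\,ds\,.
$$
Applying this to $(\FF(\Phi),\bar\chi)$ and using the functional equation of Theorem \ref{thm:Eis}, we get
$$
\int_{[\GG_m]}\theta_{\FF(\Phi)}(y^{-1})\chi(y)\,dy=\int_{(\sigma)}E(g,\FF(\Phi)_{\bar\chi_s})\,ds=\int_{(-\sigma)}E(g,\Phi_{\chi_s})\,ds\,.
$$
Theorem \ref{thm:Eis} allows us to apply the residue theorem to the difference. Thus the continuous function $\Delta(y):=\theta_\Phi(y)-\theta_{\FF(\Phi)}(y^{-1})$ on $[\GG_m]$ satisfies
$$
\int_{[\GG_m]}\Delta(y)\chi(y)\,dy=\sum_{s_0\in\CC}\Res_{s=s_0}E(g,\Phi_{\chi_s})\,.
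$$
The sum on the right is finite. It is zero if $\chi^2\neq1$, because then $\Pi=1$. It is also zero if $\chi$ ramifies at a place where $\Phi_v=b_v$, because then $\Phi_{\chi_s}=0$. Only finitely many characters remain, so $\Delta$ equals its Fourier series everywhere. Since $[\GG_m]$ has volume $\kappa_F$, evaluation at $y=1$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
We use the following result of Ikeda \cite[Proposition 1.6]{Ik}. Let $\chi^2=1$, and let $f_s=\prod_vf_{v,s}$ be a product of good sections with $f_{v,s}|_{K_v}=d(s,\chi_v)$ for almost all $v$. Then the poles of $E(g,f_s)$ lie in $\Sigma_\chi\cup(-\Sigma_\chi)$.

This applies to $\Phi_{\chi_s}$. For $s_0\in\Sigma_\chi$, the functional equation of Theorem \ref{thm:Eis} gives
$$
\Res_{s=-s_0}E(g,\Phi_{\chi_s})=-\Res_{s=s_0}E(g,\FF(\Phi)_{\chi_s})\,.
$$
Moving these residues to the left in Theorem \ref{thm:main} gives Theorem \ref{thm:intro} for the function $x\mapsto\Phi(xg)$. By \S\ref{ssec:notation} this covers every allowed choice of $K$.
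\end{proof}

\begin{thebibliography}{GPSR87}

\bibitem[BL24]{BL} J.~Bernstein and E.~Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. \textbf{37} (2024), 187--234.

\bibitem[BK02]{BK} A.~Braverman and D.~Kazhdan, \emph{Normalized intertwining operators and nilpotent elements in the Langlands dual group}, Mosc. Math. J. \textbf{2} (2002), 533--553.

\bibitem[CG21]{CG} Y.~Choie and J.~R.~Getz, \emph{Schubert Eisenstein series and Poisson summation for Schubert varieties}, arXiv:2107.01874.

\bibitem[GJ79]{GJ} S.~Gelbart and H.~Jacquet, \emph{Forms of $\mathrm{GL}(2)$ from the analytic point of view}, Proc. Sympos. Pure Math. \textbf{33}, Part 1, Amer. Math. Soc., 1979, 213--251.

\bibitem[GL06]{GeLa} S.~Gelbart and E.~Lapid, \emph{Lower bounds for $L$-functions at the edge of the critical strip}, Amer. J. Math. \textbf{128} (2006), 619--638.

\bibitem[GPSR87]{GPSR} S.~Gelbart, I.~Piatetski-Shapiro and S.~Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. \textbf{1254}, Springer, 1987.

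\bibitem[GL17]{GL} J.~R.~Getz and B.~Liu, \emph{A refined Poisson summation formula for certain Braverman-Kazhdan spaces}, arXiv:1707.06091.

\bibitem[God67]{Go} R.~Godement, \emph{Introduction \`a la th\'eorie de Langlands}, S\'eminaire Bourbaki 1966/67, Exp.~321.

\bibitem[Hsu21]{Hs} C.-H.~Hsu, \emph{Asymptotics of Schwartz functions}, arXiv:2112.02403.

\bibitem[Ike92]{Ik} T.~Ikeda, \emph{On the location of poles of the triple $L$-functions}, Compositio Math. \textbf{83} (1992), 187--237.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[KR90]{KR} S.~Kudla and S.~Rallis, \emph{Poles of Eisenstein series and $L$-functions}, Festschrift in honor of I.~I.~Piatetski-Shapiro, Part II, Israel Math. Conf. Proc. \textbf{3}, 1990, 81--110.

\bibitem[Lan76]{La} R.~P.~Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. \textbf{544}, Springer, 1976.

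\bibitem[MW95]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. \textbf{113}, Cambridge Univ. Press, 1995.

\bibitem[M\"ul00]{Mu} W.~M\"uller, \emph{On the singularities of residual intertwining operators}, Geom. Funct. Anal. \textbf{10} (2000), 1118--1170.

\bibitem[Sha10]{Sh} F.~Shahidi, \emph{Eisenstein series and automorphic $L$-functions}, Amer. Math. Soc. Colloq. Publ. \textbf{58}, 2010.

\bibitem[Tat67]{Ta} J.~Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in Algebraic Number Theory (J.~W.~S.~Cassels and A.~Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\bibitem[Wal75]{Wa} N.~R.~Wallach, \emph{On Harish-Chandra's generalized $C$-functions}, Amer. J. Math. \textbf{97} (1975), 386--403.

\end{thebibliography}

\end{document}
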